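\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bh}{\mathbf h}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Remez-type inequalities for thin sets and random sampling of the
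hyperbolic cross polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the sets on which trigonometric polynomials with harmonics from
a hyperbolic cross have small concentration in $L_p$, $0<p<\infty$. This gives
Remez-type inequalities for exceptional sets whose measure does not decrease
with the degree. As an application we prove that for $d\ge2$ the $L_1$ norm of
these polynomials is discretized by independent random points whose number is
proportional to the dimension of the space.
\end{abstract}

\section{Introduction}

A Remez-type inequality says that the norm of a polynomial can be estimated
without knowing its values on an exceptional set $B$. For univariate
trigonometric polynomials of degree $N$ the constant in such an inequality stays
bounded if $|B|\ll1/N$, see \cite{Er}. Temlyakov and Tikhonov \cite{TT} studied
this question for hyperbolic crosses.

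Let $\T^d=(\R/\Z)^d$, identified with $[0,1)^d$. For a finite nonempty
$\La\subset\Z^d$ let $\Tr(\La)$ be the span of $e^{2\pi i(\bk,\bx)}$,
$\bk\in\La$. For $\bs\in\Z^d_+$ and $n\ge1$ put
$$
\rho(\bs):=\{\bk\in\Z^d:\ [2^{s_j-1}]\le|k_j|<2^{s_j},\ j=1,\dots,d\},
$$
$$
Q_n:=\bigcup_{\|\bs\|_1\le n}\rho(\bs),\qquad
\Delta Q_n:=\bigcup_{\|\bs\|_1=n}\rho(\bs),
$$
so that $|Q_n|\asymp2^nn^{d-1}$. It is proved in \cite{TT} that
$f\in\Tr(Q_n)$ satisfies
\begin{align}
\|f\|_p&\ll\|f\|_{L_p(\T^d\setminus B)}
 &&\text{if } |B|\le c2^{-n},\quad 0<p<\infty,\label{1.1}\\
\|f\|_\infty&\ll n^{d-1}\sup_{\T^d\setminus B}|f|
 &&\text{if } |B|\le c2^{-n}n^{1-d}.\label{1.2}
\end{align}
For $d=2$ and $f\in\Tr(\Delta Q_n)$ the condition in \eqref{1.2} is relaxed
there to $|B|\le c2^{-n}n^{-1/2}$.

In one variable the smallness of $|B|$ is only a crude sufficient condition.
What matters is the density of $B$ in intervals of length $1/N$. If this density
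is at most $\de$, then $\int_B|f|^p\ll\de\|f\|_p^p$. This is the large sieve
principle of Donoho and Logan \cite{DL}. Moreover, by the Logvinenko--Sereda
theorem \cite{LS,Ko}, a Remez-type inequality holds for every $\de<1$. Both
facts reflect the slow variation of a polynomial on such intervals. A polynomial
from $\Tr(Q_n)$ need not vary slowly on any box of volume $2^{-n}$, and the
usual argument with the de la Vall\'ee Poussin kernel loses a power of $n$.

Our aim is to find the local condition for hyperbolic crosses with no such loss,
and to apply it to sampling discretization. A \emph{box of shape}
$\bs\in\Z^d_+$ is a product of dyadic subintervals of $[0,1)$ of lengths
$2^{-s_1},\dots,2^{-s_d}$.

\begin{Definition}
Let $S(\La)$ be the set of $\bs\in\Z^d_+$ for which some $\bk\in\La$ satisfies
$|k_j|\ge[2^{s_j-1}]$ for all $j$. A box is admissible if its shape belongs to
$S(\La)$. The density of a measurable set $B\subset\T^d$ with respect to $\La$
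is
$$
\de(B,\La):=\max\{|B\cap R|/|R|:\ R\text{ is admissible}\}.
$$
\end{Definition}

\begin{Definition}
A set $\La$ is a lower set if $\bk\in\La$ and $|l_j|\le|k_j|$, $j=1,\dots,d$,
imply $\bl\in\La$.
\end{Definition}

Thus $\de(B,Q_n)$ is the largest density of $B$ in a box of volume $2^{-n}$.
Informally, we call $B$ thin if this number is small.

Section 2 contains the geometric part of the argument. Lemma \ref{L2.1} says
that, for most points of a set, the box spanned by the longest coordinate
segments through the point lies in a fixed set of comparable measure.

Section 3 contains the results on polynomials. By Theorem \ref{T3.1} and
Proposition \ref{P3.1}, for every lower set $\La$ and all $0<p<\infty$,
\begin{equation}\label{1.3}
\de(B,\La)\ll\sup_{f\in\Tr(\La),\,f\ne0}\frac{\int_B|f|^p}{\|f\|_p^p}
\ll\de(B,\La)^\gamma,\qquad \gamma:=\frac1{d2^{d-1}},
\end{equation}
with constants depending only on $d$ and $p$. Hence \eqref{1.1} holds as soon as
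$\de(B,Q_n)\le c$. This condition covers all sets of measure $c2^{-n}$, and also
sets whose measure is bounded below independently of $n$ (Example \ref{E3.1}).
The smallness of $c$ is essential, because the Logvinenko--Sereda theorem fails
for hyperbolic crosses at density $1/2$ (Proposition \ref{P3.2}). For thin sets
we also obtain the inequality in the uniform norm, with the factor $n^d$ for
$Q_n$ and $n^{d-1}$ for $\Delta Q_n$ (Theorem \ref{T3.3}).

For $1<p<\infty$ an upper bound like the one in \eqref{1.3} can also be
approached through the weighted Littlewood--Paley inequalities of
\cite{CWW,Wi}. For $p\le1$ the norm does not control the square function, and
that approach is not available. Our results on the uniform norm and on
discretization both rest on the case $p=1$.

The discretization problem asks for how many points $\xi^1,\dots,\xi^m$ one can
have
\begin{equation}\label{1.4}
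(1-\ep)\|f\|_1\le\frac1m\sum_{i=1}^m|f(\xi^i)|\le(1+\ep)\|f\|_1,
\qquad f\in\Tr(\La).
\end{equation}
For hyperbolic crosses it was posed by Temlyakov, see \cite{T17} and the survey
\cite{DPTT}. For fixed $\ep$, probabilistic arguments gave
$m\ll|Q_n|n^{7/2}$ in \cite{T18} and $m\ll|Q_n|n^3$ in \cite{DPSTT}. The
existence of $m\ll|Q_n|n$ suitable points follows from \cite{DKT}. Sparsifiers
of linear size \cite{RR} use specially selected points and weights.

We prove (Theorem \ref{T3.4}) that for $d\ge2$ \emph{independent uniformly
distributed points} satisfy \eqref{1.4} for $\La=Q_n$ with high probability as
soon as
$$
m\ge C(d)\ep^{-2}|Q_n|.
$$
The order in $n$ is optimal, since \eqref{1.4} forces $m\ge|Q_n|$. In one
variable such a statement is false, because of the gaps between random points.
For recent results on discretization of the uniform norm see \cite{DP}.

We do not claim that $\gamma$ is optimal, and we treat random points only for
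$p=1$. The following question is also left unanswered.

\medskip
{\bf Open problem.} Can the factor $n^d$ in Theorem \ref{T3.3} be replaced by
$n^{d-1}$? By \cite[Proposition 3.1]{TT} no smaller power is possible.
\medskip

We write $a\ll b$ if $a\le Cb$, where $C$ depends only on $d$ and on the
exponents $p,q$, and $a\asymp b$ if $a\ll b\ll a$. For $t\in\T$ the distance
from $t$ to $\Z$ is $\|t\|$, and $\chi_B$ is the indicator of $B$.

\section{Some general covering inequalities}

This section deals only with sets. A \emph{segment in direction $j$} is a set on
which $x_j$ runs over a dyadic interval and the other coordinates are fixed. We
use the following form of the dyadic maximal inequality. If $G'$ is the union of
all segments in direction $j$ on which a measurable set $G$ has density at least
$\eta$, then
\begin{equation}\label{2.1}
|G'|\le|G|/\eta.
\end{equation}
Indeed, on each line the maximal segments of this kind are disjoint.

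\subsection{From segments to boxes}

Call $\Om\subset[0,1)^d$ \emph{elementary} if it is a union of dyadic cubes of
side $2^{-L}$ for some $L$. For $\bx\in\Om$ let $I_j(\bx)$ be the largest dyadic
interval containing $x_j$ such that the corresponding segment through $\bx$ in
direction $j$ lies in $\Om$. Put
$$
R_\Om(\bx):=I_1(\bx)\times\dots\times I_d(\bx).
$$
This box may be much larger than $\Om$, as happens at the crossing of two narrow
strips. The next lemma, which is in the spirit of Journ\'e's covering lemma
\cite{Jo}, shows that such points are rare.

\begin{Lemma}\label{L2.1}
Let $\Om$ be elementary and $0<\ep\le1$. There is an elementary set
$E\subset\Om$ such that $|E|\le\ep|\Om|$ and
$$
\Big|\bigcup_{\bx\in\Om\setminus E}R_\Om(\bx)\Big|\le C(d)\,\ep^{-a_d}|\Om|,
\qquad a_d:=2^{d-1}-1.
$$
\end{Lemma}

\begin{proof}
For $d=1$ take $E=\emptyset$. Let $d\ge2$ and assume the lemma in dimension
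$d-1$. Put $\eta:=\ep/(2d)$. The subsets of $[0,1)^d$ constructed below are
unions of cubes of the same side $2^{-L}$ as $\Om$.

The set $\Om$ is the disjoint union of its maximal segments $\sigma$ in
direction $d$. Fix $\sigma$ and $j<d$. All points of $\sigma$ have the same
$j$th coordinate, so the intervals $I_j(\bx)$, $\bx\in\sigma$, are nested. Let
$J_j(\sigma)$ be the largest dyadic interval $J$ containing this coordinate for
which
$$
\{\bx\in\sigma:\ I_j(\bx)\supset J\}
$$
has density at least $\eta$ in $\sigma$. It exists, since the interval of length
$2^{-L}$ qualifies. By maximality, the points $\bx\in\sigma$ with
$I_j(\bx)\not\subset J_j(\sigma)$ have density less than $\eta$ in $\sigma$. Let
$E_1$ be the set of all such points, for all $\sigma$ and all $j<d$. Then
$|E_1|\le\ep|\Om|/2$.

Let $\Om'$ be the union of all segments in direction $d$ on which $\Om$ has
density at least $\eta$. By \eqref{2.1}, $|\Om'|\le|\Om|/\eta$. If we move
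$\sigma$ by changing its $j$th coordinate to any value in $J_j(\sigma)$, we get
a segment on which $\Om$ has density at least $\eta$. Therefore, for
\emph{every} $\bx\in\sigma$ and every $j<d$, the segment through $\bx$ in
direction $j$ over $J_j(\sigma)$ lies in $\Om'$.

Apply the induction hypothesis, with $\ep':=\ep\eta/4$, to each section
$x_d=\mathrm{const}$ of $\Om'$. Putting the sections together, we obtain an
exceptional set $E'$ and a union $U'$ of $(d-1)$-dimensional boxes with
$$
|E'|\le\ep'|\Om'|\le\ep|\Om|/4,\qquad
|U'|\le C(d-1)(\ep')^{-a_{d-1}}|\Om'|\ll\ep^{-2a_{d-1}-1}|\Om|.
$$
Write $P(\sigma):=J_1(\sigma)\times\dots\times J_{d-1}(\sigma)$. By the previous
paragraph,
\begin{equation}\label{2.2}
P(\sigma)\times\{x_d\}\subset U'\qquad\text{for all }\bx\in\sigma\setminus E'.
\end{equation}

Let $E_2$ be the union of those $\sigma$ on which $E'$ has density greater than
$1/2$. Then $|E_2|\le2|E'|\le\ep|\Om|/2$, so $E:=E_1\cup E_2$ satisfies
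$|E|\le\ep|\Om|$. Let $U$ be the union of all segments in direction $d$ on which
$U'$ has density at least $1/2$. Then $|U|\le2|U'|$. If
$\bx\in\sigma\setminus E$, then
$$
R_\Om(\bx)\subset P(\sigma)\times I_d(\bx)\subset U.
$$
The first inclusion holds because $\bx\notin E_1$. The second follows from
\eqref{2.2} and $\bx\notin E_2$. It remains to note that $2a_{d-1}+1=a_d$.
\end{proof}

\subsection{Thin sets in unions of boxes}

The next lemma is a dyadic form of Solyanik's estimate \cite{So}, see also
\cite{HP}. We include its short proof.

\begin{Lemma}\label{L2.2}
Let $W$ be a finite union of boxes $R$, each satisfying $|B\cap R|\le\de|R|$.
Then $|B\cap W|\le d\,\de^{1/d}|W|$.
\end{Lemma}

\begin{proof}
We may assume $0<\de<1$. Put $\eta:=\de^{1/d}$ and $G_0:=W\setminus B$. Let
$G_j$ be the union of all segments in direction $j$ on which $G_{j-1}$ has
density at least $1-\eta$. By \eqref{2.1}, $|G_d|\le(1-\eta)^{-d}|G_0|$.

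Let $R=I_1\times\dots\times I_d$ be one of the boxes. Chebyshev's inequality and
induction on $j=0,\dots,d-1$ show that
$G_j\supset I_1\times\dots\times I_j\times Y_j$, where $Y_j$ has density at
least $1-\de\eta^{-j}$ in $I_{j+1}\times\dots\times I_d$. Since
$\de\eta^{1-d}=\eta$, we get $R\subset G_d$. Thus $W\subset G_d$ and
$|W\setminus B|\ge(1-\eta)^d|W|\ge(1-d\eta)|W|$.
\end{proof}

\begin{Proposition}\label{P2.1}
Let $\Om$ be elementary, and let $H\subset\Om$ be a measurable set such that
$R_\Om(\bx)$ is admissible for every $\bx\in H$. Then for any measurable $B$
$$
|B\cap H|\le C(d)\,\de(B,\La)^\gamma|\Om|.
$$
\end{Proposition}

\begin{proof}
Let $\de:=\de(B,\La)$. If $\de=0$, then $|B|=0$. Otherwise apply Lemma
\ref{L2.1} with $\ep=\de^\gamma$, and then Lemma \ref{L2.2} to the union of the
boxes $R_\Om(\bx)$, $\bx\in H\setminus E$. This gives
$$
|B\cap H|\le\ep|\Om|+C(d)\,\de^{1/d}\ep^{-a_d}|\Om|.
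$$
Both terms have the required order, because $\gamma(a_d+1)=1/d$.
\end{proof}

\section{Hyperbolic cross polynomials}

\subsection{Remez inequality in $L_p$}

Fix an even $C^\infty$ function $\varphi$ on $\R$ which is nonincreasing on
$[0,\infty)$, equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. For
$s\in\Z_+$ and $t\in\T$ put
$$
V_s(t):=\sum_{k\in\Z}\varphi(2^{-s}k)e^{2\pi ikt},\qquad
\Phi_s(t):=2^s(1+2^s\|t\|)^{-2},
$$
and let $V_{-1}:=0$. By the Poisson summation formula, for every $\kappa>0$
\begin{equation}\label{3.1}
|V_s(t)|\le C(\kappa)\,2^s(1+2^s\|t\|)^{-\kappa}.
\end{equation}
For $A\subset\{1,\dots,d\}$ let $\Phi_{\bs,A}\,g$ be the result of convolving
$g$ with $\Phi_{s_j}$ in each variable $x_j$, $j\in A$.

We begin with an estimate of Plancherel--P\'olya type. It shows that a large
value of a polynomial spreads along some face of every box that is not
admissible.

\begin{Lemma}\label{L3.1}
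Let $0<q\le1$, $f\in\Tr(\La)$ and $\bs\in\Z^d_+\setminus S(\La)$. Put
$J:=\{j:s_j\ge1\}$. Then for all $\bx$
$$
|f(\bx)|^q\le C_1(d,q)\max_{\emptyset\ne A\subset J}
\big(\Phi_{\bs,A}|f|^q\big)(\bx).
$$
\end{Lemma}

\begin{proof}
For $j\in J$ let $M_j:=2^{s_j+2}$ and $\theta_j\in[0,1)$. Let $\mu_j$ be the
measure on $\T$ with mass $V_{s_j}(t)/M_j$ at each point $t=(l+\theta_j)/M_j$,
$l=0,\dots,M_j-1$. The rectangle rule with $M_j$ nodes is exact for degrees less
than $M_j$. Hence $\widehat\mu_j(k)=1$ for $|k|\le2^{s_j}$.

Since $\bs\notin S(\La)$, every $\bk\in\La$ has a coordinate $j\in J$ with
$|k_j|<2^{s_j-1}$. So $\prod_{j\in J}(1-\widehat\mu_j(k_j))=0$ on $\La$. Let
$\mu_Af$ be the result of convolving $f$ with $\mu_j$ in each variable $x_j$,
$j\in A$. Expanding the product, we get
$$
f=\sum_{\emptyset\ne A\subset J}(-1)^{|A|+1}\mu_Af.
$$
The right side at $\bx$ is a finite linear combination of values of $f$. Apply
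the inequality $|\sum z_i|^q\le\sum|z_i|^q$ and average over all $\theta_j$.
In the variable $x_j$ this replaces the sum over the nodes by convolution with
$M_j^{1-q}|V_{s_j}|^q$. By \eqref{3.1} with $\kappa=2/q$, this kernel is at most
$C(q)\Phi_{s_j}$.
\end{proof}

\begin{Theorem}\label{T3.1}
Let $\La\subset\Z^d$ be finite and $0<p<\infty$. For any measurable
$B\subset\T^d$ and any $f\in\Tr(\La)$
$$
\|f\|_{L_p(B)}\le C(d,p)\,\de(B,\La)^{\gamma/p}\|f\|_p.
$$
For $p\ge2$ the constant can be chosen independent of $p$.
\end{Theorem}

\begin{proof}
Put $q:=\min(1,p/2)$, $g:=|f|^q$, and
$$
F:=\sup_{\bs\in\Z^d_+}\ \max_{A\ne\emptyset}\ \Phi_{\bs,A}\,g.
$$
The kernels $\Phi_s$ are bounded in $L_1$, so the functions under the supremum
are uniformly bounded and equicontinuous. Thus $F$ is continuous. Since
$p/q\ge2$, the Hardy--Littlewood maximal theorem, applied in each variable,
gives
\begin{equation}\label{3.2}
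\|F\|_{p/q}\le C(d)\|g\|_{p/q}=C(d)\|f\|_p^q.
\end{equation}

Fix $\lambda>0$ and consider
$$
H:=\{|f|>\lambda\},\qquad H^*:=\{F\ge\lambda^q/(9C_1)\}.
$$
Lemma \ref{L3.1}, with any $\bs\notin S(\La)$, shows that $H\subset H^*$. Let
$\Om$ be an elementary set containing $H^*$. We claim that $R_\Om(\bx)$ is
admissible for every $\bx\in H$.

Suppose that its shape $\bs$ is not in $S(\La)$. By Lemma \ref{L3.1} there is a
nonempty $A\subset\{j:s_j\ge1\}$ with $(\Phi_{\bs,A}\,g)(\bx)>\lambda^q/C_1$.
Take $j\in A$. We have $\Phi_{s_j}(t+u)\ge\Phi_{s_j}(t)/9$ for
$|u|\le2^{1-s_j}$. Therefore the segment through $\bx$ in direction $j$ over the
dyadic parent of $I_j(\bx)$ lies in $H^*\subset\Om$. This contradicts the
maximality of $I_j(\bx)$ and proves the claim.

The set $H^*$ is closed, so $|\Om|$ can be taken arbitrarily close to $|H^*|$.
Proposition \ref{P2.1} now yields
$$
|B\cap\{|f|>\lambda\}|\le C(d)\,\de(B,\La)^\gamma\,
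\big|\{(9C_1F)^{1/q}\ge\lambda\}\big|.
$$
Multiply by $p\lambda^{p-1}$, integrate over $\lambda$, and use \eqref{3.2}. For
$p\ge2$ we have $q=1$, so the resulting constant is bounded in terms of $d$.
\end{proof}

If $\de(B,\La)$ is so small that $\int_B|f|^p\le(1-2^{-p})\|f\|_p^p$, we obtain
the Remez-type inequality.

\begin{Theorem}\label{T3.2}
For $0<p<\infty$ there is $c(d,p)>0$ with the following property. If
$\La\subset\Z^d$ is finite and $\de(B,\La)\le c(d,p)$, then
\begin{equation}\label{3.3}
\|f\|_p\le2\|f\|_{L_p(\T^d\setminus B)},\qquad f\in\Tr(\La).
\end{equation}
For $p\ge2$ one can take $c(d,p)=e^{-C(d)p}$.
\end{Theorem}

Since $\de(B,Q_n)\le2^n|B|$, this contains \eqref{1.1}. It also applies to much
larger sets.

\begin{Example}\label{E3.1}\rm
By Sobol's construction (see \cite{Ni}) there are $t=t(d)$ and a set of
$2^{n+t}$ points which has exactly $2^{n+t}|R|$ points in each box $R$ with
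$|R|\ge2^{-n}$. Let $dl\ge n$, and let $B$ be the union of the dyadic cubes of
side $2^{-l}$ that contain one of these points. Enlarging the sides of a box
that are shorter than $2^{-l}$ to length $2^{-l}$ does not change the density of
$B$ in it. Counting cubes, we get
$$
2^{n-dl}\le|B|\le\de(B,Q_n)\le2^{n+t-dl}.
$$
So \eqref{3.3} holds for a set $B$ with $|B|\gg1$ made of cubes of side
$\asymp2^{-n/d}$, although the polynomials have degree $2^n-1$ in each variable.
\end{Example}

The case $p=1$ gives exact recovery, by Logan's argument (see \cite{DL}).

\begin{Corollary}
Let $\de(B,\La)\le c(d)$. If $g\in L_1(\T^d)$ coincides with $f\in\Tr(\La)$
outside $B$, then $f$ is the unique best $L_1$ approximation to $g$ from
$\Tr(\La)$.
\end{Corollary}

\begin{proof}
For nonzero $u\in\Tr(\La)$, Theorem \ref{T3.1} gives
$$
\|g-f-u\|_1\ge\|g-f\|_1-\int_B|u|+\int_{\T^d\setminus B}|u|>\|g-f\|_1.
$$
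\end{proof}

\subsection{Sharpness of the density condition}

We first prove the lower bound in \eqref{1.3}.

\begin{Proposition}\label{P3.1}
Let $\La$ be a finite lower set and $0<p<\infty$. For any measurable $B$ there
is a nonzero $f\in\Tr(\La)$ with $\int_B|f|^p\gg\de(B,\La)\|f\|_p^p$.
\end{Proposition}

\begin{proof}
Let the density be attained on a box $R$ of shape $\bs$. Halve all its sides.
One of the $2^d$ resulting boxes, say $R'$ with center $\by$, satisfies
$|B\cap R'|\ge\de(B,\La)|R'|$. Put $l:=\lceil2/p\rceil$ and
$\nu_j:=[2^{s_j-1}/l]$, and let
$$
f(\bx):=\prod_{j=1}^d
\Big(\frac{\mathcal D_{\nu_j}(x_j-y_j)}{2\nu_j+1}\Big)^l,
$$
where $\mathcal D_\nu$ is the Dirichlet kernel of degree $\nu$. Then
$f\in\Tr(\La)$. Since $2\nu_j+1\le2^{s_j+1}$, we have $|f|\ge(2/\pi)^{ld}$ on
$R'$. Since $lp\ge2$, we have $\|f\|_p^p\le\prod_j(2\nu_j+1)^{-1}\ll|R'|$.
\end{proof}

Next, the Logvinenko--Sereda theorem does not extend to hyperbolic crosses.

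\begin{Proposition}\label{P3.2}
Let $d\ge2$ and $0<p<\infty$. For even $n$ there are sets $B_n$ with
$\de(B_n,Q_n)=1/2$ and polynomials $f_n\in\Tr(Q_n)$ such that
$\|f_n\|_{L_p(\T^d\setminus B_n)}/\|f_n\|_p\to0$.
\end{Proposition}

\begin{proof}
Let $n=2l$, and let $\sigma$ be the $1$-periodic function equal to $1$ on
$[0,1/2)$ and to $-1$ on $[1/2,1)$. Put
$B_n:=\{\bx:\sigma(2^lx_1)\ne\sigma(2^lx_2)\}$. An admissible box has
$\min(s_1,s_2)\le l$, so $B_n$ has density exactly $1/2$ in it. Let $v_l$ be the
Fej\'er mean of $\sigma$ of degree $2^l-1$, and put
$$
f_n(\bx):=v_l(2^lx_1)-v_l(2^lx_2)\in\Tr(Q_n).
$$
Since $\|v_l-\sigma\|_p\to0$, we get $\int_{\T^d\setminus B_n}|f_n|^p\to0$ and
$\|f_n\|_p^p\to2^{p-1}$.
\end{proof}

Finally, the exponential dependence on $p$ in Theorem \ref{T3.2} is correct.

\begin{Proposition}\label{P3.3}
There are absolute constants $c,p_0>0$ such that, for $d\ge2$ and
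$p_0\le p\le n-1$, inequality \eqref{3.3} fails for $\La=Q_n$ and some $B$ with
$\de(B,Q_n)\le e^{-cp}$.
\end{Proposition}

\begin{proof}
Consider
$$
f(\bx):=\sum_{\nu=0}^{n-2}e^{2\pi i(2^\nu x_1+2^{n-2-\nu}x_2)}\in\Tr(Q_n).
$$
For $l:=[p/2]$, counting the diagonal terms gives
$\|f\|_{2l}^{2l}\ge l!\,(n-1)\cdots(n-l)$. Hence $\|f\|_p\ge c_1\sqrt{pn}$.

Let $R$ be an admissible box of shape $\bs$. The terms with $\nu\ge s_1$ have
period $2^{-s_1}$ in $x_1$. The terms with $\nu\le s_1-2$ have period $2^{-s_2}$
in $x_2$. At most one term remains. Zygmund's inequality for lacunary series,
applied to each of the two groups, gives
$$
\Big(\frac1{|R|}\int_R|f|^u\Big)^{1/u}\le C_2\sqrt{un},\qquad u\ge2.
$$
Let $B:=\{|f|>\|f\|_p/3\}$. Then \eqref{3.3} fails for $f$. Chebyshev's
inequality with $u=cp$, $c:=(c_1/(3eC_2))^2$, shows that
$\de(B,Q_n)\le e^{-cp}$.
\end{proof}

\subsection{Remez inequality in the uniform norm}

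Define
$$
\A_\bs(\bx):=\prod_{j=1}^d(V_{s_j}-V_{s_j-1})(x_j),\qquad
\Phi_\bs(\bx):=\prod_{j=1}^d\Phi_{s_j}(x_j).
$$
The Fourier coefficients of the $\A_\bs$ are nonnegative, and their sum over all
$\bs$ is $1$. If $\bk\in\La$ and $\widehat\A_\bs(\bk)\ne0$, then
$\bs\in S(\La)$. Hence
\begin{equation}\label{3.4}
f=\sum_{\bs\in S(\La)}\A_\bs*f,\qquad f\in\Tr(\La).
\end{equation}
We measure local size by the translation invariant norms
$[u]_\bs:=\|\Phi_\bs*|u|\|_\infty$. For polynomials without low frequencies,
Theorem \ref{T3.1} can be localized.

\begin{Lemma}\label{L3.2}
Let $\bt\in\Z^d_+$. Suppose that $u\in\Tr(\La)$ and that $\widehat u(\bk)=0$
unless $|k_j|\ge[2^{t_j-1}]$ for all $j$. Then
$[\chi_Bu]_\bt\ll\de(B,\La)^\gamma[u]_\bt$.
\end{Lemma}

\begin{proof}
Let $\mathcal K_t$ be the Fej\'er kernel of degree $2^t-1$. We have
$\mathcal K_t\ll\Phi_t$ and $\Phi_t*\Phi_t\ll\Phi_t$. Also
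$\mathcal K_t(x)\gg2^t$ for $\|x\|\le2^{-t-1}$. Therefore
$$
P(\bx):=\prod_{j=1}^d(\mathcal K_{t_j}*\Phi_{t_j})(x_j)\asymp\Phi_\bt(\bx).
$$
For fixed $\by$, the spectrum of $u(\bx)P(\by-\bx)$ lies in the set $\La'$ of
all $\bl$ such that, for some $\bk\in\La$, $|l_j|\le3|k_j|$ for all $j$. If
$\bs\in S(\La')$, then the vector with coordinates $(s_j-2)_+$ belongs to
$S(\La)$. So $\de(B,\La')\le4^d\de(B,\La)$. Apply Theorem \ref{T3.1} with $p=1$
to $u(\bx)P(\by-\bx)$ and take the supremum over $\by$.
\end{proof}

\begin{Theorem}\label{T3.3}
There are positive $c(d)$ and $C(d)$ such that $\de(B,\La)\le c(d)$ implies
\begin{equation}\label{3.5}
\max_\bs\|\A_\bs*f\|_\infty\le C(d)\sup_{\T^d\setminus B}|f|,
\qquad f\in\Tr(\La).
\end{equation}
In particular, if $\de(B,Q_n)\le c(d)$, then
\begin{align*}
\|f\|_\infty&\ll n^{d}\sup_{\T^d\setminus B}|f|, && f\in\Tr(Q_n),\\
\|f\|_\infty&\ll n^{d-1}\sup_{\T^d\setminus B}|f|, && f\in\Tr(\Delta Q_n).
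\end{align*}
\end{Theorem}

\begin{proof}
Write $\de:=\de(B,\La)$ and $M:=\sup_{\T^d\setminus B}|f|$. We identify a kernel
with its convolution operator and put $T_\bs:=\prod_j(I-V_{s_j-1})$, where the
$j$th factor acts in $x_j$. The polynomial $T_\bt f$ satisfies the hypothesis of
Lemma \ref{L3.2}, and it vanishes for $\bt\notin S(\La)$. So
$$
a:=\max_\bs\,[T_\bs f]_\bs<\infty.
$$
We shall prove that $a\ll M+\de^\gamma a$.

Fix $\bs$ and let $J:=\{j:s_j\ge1\}$. For $\bh=(h_j)_{j\in J}$ let $D_\bh$ be
the product over $j\in J$ of the symmetric second differences $\Delta^2_{h_j}$
in the variables $x_j$. (For $J=\emptyset$ it is the identity, and the integrals
in $\bh$ below are omitted.) The kernels $V_{s_j-1}$, $j\in J$, are even and
have integral $1$. Hence
\begin{equation}\label{3.6}
T_\bs f=\Big(-\frac12\Big)^{|J|}\int D_\bh f\,
\prod_{j\in J}V_{s_j-1}(h_j)\,d\bh.
\end{equation}
We have $|D_\bh f|\le4^dM$ outside a set $B_\bh$ which is a union of at most
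$3^d$ translates of $B$. A translate of a box is covered by $2^d$ boxes of the
same shape, so $\de(B_\bh,\La)\le6^d\de$.

Since $V_tV_{t-1}=V_{t-1}$, in one variable
$$
I=\sum_{t=0}^{s-1}V_t(I-V_{t-1})+(I-V_{s-1}).
$$
Using this in each variable we obtain
$$
D_\bh f=\sum_{\mathbf 0\le\bt\le\bs}u_\bt,\qquad u_\bt:=\nu_\bt*T_\bt f,
$$
where $\nu_\bt$ is a product of $d$ measures. If $t_j=s_j$, the $j$th factor has
total variation at most $4$. If $t_j<s_j$, it is $\Delta^2_{h_j}V_{t_j}$, whose
$L_1$ norm is $\ll4^{t_j}\|h_j\|^2$ by Bernstein's inequality. Thus
$$
[u_\bt]_\bt\ll4^{-\|\bs-\bt\|_1}\omega(\bh)\,a,\qquad
\omega(\bh):=\prod_{j\in J}(1+2^{s_j}\|h_j\|)^2.
$$
Also $\Phi_\bs\le2^{\|\bs-\bt\|_1}\Phi_\bt$. Lemma \ref{L3.2}, applied to each
$u_\bt$, gives
$$
[D_\bh f]_\bs\ll M+\sum_{\bt\le\bs}2^{\|\bs-\bt\|_1}[\chi_{B_\bh}u_\bt]_\bt
\ll M+\de^\gamma\omega(\bh)\,a.
$$
Insert this in \eqref{3.6} and use \eqref{3.1} with $\kappa=4$. We get
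$a\ll M+\de^\gamma a$, and so $a\ll M$ when $\de\le c(d)$.

Finally, $\A_\bs*f$ is the convolution of $T_\bs f$ with $\prod_jV_{s_j}(x_j)$,
and the modulus of this kernel is $\ll\Phi_\bs$. This proves \eqref{3.5}. For
$\La=Q_n$ the sum \eqref{3.4} has $\ll n^d$ terms. For $f\in\Tr(\Delta Q_n)$
only the terms with $n-d\le\|\bs\|_1\le n$ can be nonzero, and there are
$\ll n^{d-1}$ of them.
\end{proof}

\subsection{Discretization by random points}

For a finite lower set $\La$ put
$$
N:=\max_{\bs\in S(\La)}2^{\|\bs\|_1},\qquad K:=|\La|+N\log N.
$$

\begin{Theorem}\label{T3.4}
There are positive $C(d)$ and $c(d)$ with the following property. Let $\La$ be a
finite lower set, $0<\ep<1$, and $m\ge C(d)\ep^{-2}K$. Let $\xi^1,\dots,\xi^m$
be independent and uniformly distributed in $\T^d$. Then \eqref{1.4} holds
simultaneously for all $f\in\Tr(\La)$ with probability at least
$1-\exp(-c(d)\ep^2m/N)$.

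For $\La=Q_n$ and $d\ge2$ we have $N=2^n$ and $K\asymp|Q_n|$. Thus
$C(d)\ep^{-2}|Q_n|$ points suffice.
\end{Theorem}

The usual estimate for this problem passes through the uniform norm of a random
polynomial, which costs a logarithm. Theorem \ref{T3.1} allows us to replace
that norm by averages over admissible boxes. Put $r:=2/\gamma=d2^d$ and
$$
\|G\|_{r,R}:=\Big(\frac1{|R|}\int_R|G|^r\Big)^{1/r},\qquad
\|G\|_*:=\max_{R\text{ admissible}}\|G\|_{r,R}.
$$

\begin{Lemma}\label{L3.3}
For $f\in\Tr(\La)$ and $G\in L_r(\T^d)$ we have $\int|fG|\ll\|f\|_1\|G\|_*$.
\end{Lemma}

\begin{proof}
Let $\|G\|_*=1$. The set $B_\tau:=\{|G|>\tau\}$ satisfies
$\de(B_\tau,\La)\le\tau^{-r}$. By Theorem \ref{T3.1} with $p=1$,
$$
\int|fG|=\int_0^\infty\|f\|_{L_1(B_\tau)}\,d\tau
\ll\|f\|_1\int_0^\infty\min(1,\tau^{-2})\,d\tau.
$$
\end{proof}

Let $D:=\sum_{\bs\in S(\La)}2^{\|\bs\|_1}$ be the number of admissible boxes. If
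$\bs\in S(\La)$ and $s'_j:=(s_j-1)_+$, then $\rho(\bs')\subset\La$ and
$|\rho(\bs')|=2^{\|\bs'\|_1}$. Each $\bs'$ arises from at most $2^d$ shapes
$\bs$. Therefore $N\le D\le4^d|\La|$. Also $D\le N(1+\log_2N)^d$. It follows
that
\begin{equation}\label{3.7}
D\ll K,\qquad N(1+\log D)\ll K.
\end{equation}
Consider the real even kernel $\V:=\sum_{\bs\in S(\La)}\A_\bs$. By \eqref{3.4}
it reproduces $\Tr(\La)$. Its Fourier coefficients lie in $[0,1]$, and at most
$4^dD$ of them are nonzero. Hence
\begin{equation}\label{3.8}
\|\V\|_2^2\ll K,\qquad\|\V\|_\infty\ll K.
\end{equation}

\begin{Lemma}\label{L3.4}
For all $\by\in\T^d$ we have $\|\V(\by-\cdot)\|_*\ll N$.
\end{Lemma}

\begin{proof}
Let $R$ have shape $\bt\in S(\La)$. For $\bs\in S(\La)$ put
$\alpha:=\sum_j(s_j-t_j)_+$ and $\beta:=\sum_j(t_j-s_j)_+$. The mean of
$\Phi_{s_j}^r$ over any interval of length $2^{-t_j}$ is
$\ll2^{rs_j}\min(1,2^{t_j-s_j})$. Since $|\A_\bs|\ll\Phi_\bs$, we get
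$$
\|\A_\bs(\by-\cdot)\|_{r,R}\ll2^{\|\bs\|_1-\alpha/r}.
$$
Both $2^{\|\bs\|_1}$ and $2^{\|\bt\|_1}=2^{\|\bs\|_1+\beta-\alpha}$ are at most
$N$. So the right side does not exceed
$$
N2^{-(\beta-\alpha)_+-\alpha/r}\le N2^{-\max(\alpha,\beta)/r}
\le N2^{-\|\bs-\bt\|_1/(2r)}.
$$
Summation over $\bs$ completes the proof.
\end{proof}

We also use Talagrand's concentration inequality \cite{Ta} in the following form
(see \cite[Chapter 12]{BLM}). Let $\zeta_1,\dots,\zeta_m$ be independent and
identically distributed. Let $\mathcal H$ be a class of real measurable
functions, separable in the uniform norm, with $|h|\le b$ and
$\E h(\zeta_1)^2\le v$. Put
$Z:=\sup_{h\in\mathcal H}|\sum_i(h(\zeta_i)-\E h(\zeta_i))|$. Then, with an
absolute constant $C$,
\begin{equation}\label{3.9}
\mathbb P\big\{Z>C(\E Z+\sqrt{mv\tau}+b\tau)\big\}\le e^{-\tau},\qquad\tau\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3.4}]
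The set $\La$ is symmetric, and
$|z|=\frac14\int_0^{2\pi}|\mathrm{Re}(e^{i\theta}z)|\,d\theta$. So it is enough
to prove \eqref{1.4} for real polynomials. Let $X$ be the set of real
$f\in\Tr(\La)$ with $\|f\|_1\le1$, and
$$
Z:=\sup_{f\in X}\Big|\sum_{i=1}^m\big(|f(\xi^i)|-\|f\|_1\big)\Big|.
$$
Let $\sigma_1,\dots,\sigma_m$ be independent random signs, independent of the
points, and put
$$
G(\bx):=\sum_{i=1}^m\sigma_i\V(\xi^i-\bx).
$$
By symmetrization, the contraction principle \cite[Theorem 4.12]{LT}, and Lemma
\ref{L3.3},
\begin{equation}\label{3.10}
\E Z\le4\,\E\sup_{f\in X}\Big|\sum_{i=1}^m\sigma_if(\xi^i)\Big|
=4\,\E\sup_{f\in X}\Big|\int fG\Big|\ll\E\|G\|_*.
\end{equation}

Fix an admissible box $R$. For each $\bx$, Rosenthal's inequality, \eqref{3.8}
and $m\ge K$ give
$$
\E|G(\bx)|^r\ll(m\|\V\|_2^2)^{r/2}+m\|\V\|_r^r
\ll(mK)^{r/2}+mK^{r-1}\ll(mK)^{r/2}.
$$
Consequently $\E\|G\|_{r,R}\ll\sqrt{mK}$.

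By duality,
$$
\|G\|_{r,R}=\sup_u\Big|\sum_{i=1}^m\sigma_i(\V*u)(\xi^i)\Big|,
$$
where $u=w\chi_R/|R|$ and $w$ runs over the real functions with
$\|w\|_{r',R}\le1$, $1/r+1/r'=1$. For such $u$ we have $\|u\|_1\le1$. Lemma
\ref{L3.4} and H\"older's inequality give $\|\V*u\|_\infty\ll N$. Since
$0\le\widehat\V\le1$, we also have
$$
\|\V*u\|_2^2\le\int(\V*u)\,u\le\|\V*u\|_\infty\|u\|_1\ll N.
$$
Thus \eqref{3.9} applies to $\zeta_i=(\sigma_i,\xi^i)$ with $b,v\ll N$, and
$$
\mathbb P\big\{\|G\|_{r,R}>C(d)(\sqrt{mK}+\sqrt{mN\tau}+N\tau)\big\}
\le e^{-\tau},\qquad\tau\ge1.
$$
Replace $\tau$ by $\tau+\log D$, take the union bound over the $D$ admissible
boxes, and integrate the tail. By \eqref{3.7},
$$
\E\|G\|_*\ll\sqrt{mK}+\sqrt{mN(1+\log D)}+N(1+\log D)\ll\sqrt{mK}.
$$
Together with \eqref{3.10} this gives $\E Z\ll\sqrt{mK}$.

It remains to estimate the deviation of $Z$. Since $f=\V*f$, Lemmas \ref{L3.3}
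and \ref{L3.4} give the Nikol'skii inequality $\|f\|_\infty\ll N$ for $f\in X$.
Hence also $\|f\|_2^2\ll N$. Apply \eqref{3.9} to the class $\{|f|:f\in X\}$
with $\tau=c\,\ep^2m/N$. With probability at least $1-e^{-\tau}$,
$$
Z\le C'(d)\big(\sqrt{mK}+\sqrt c\,\ep m+c\,\ep^2m\big).
$$
Choose first $c=c(d)$ small and then $C(d)$ large. Then $m\ge C(d)\ep^{-2}K$
implies both $\tau\ge1$ and that the right side is at most $\ep m$. This is
\eqref{1.4}.
\end{proof}

\end{document}
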